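\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}

\title{A reflection proof of the Jia--Xiang--Xiao--Zhang theorem\\
on cross-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cF\subseteq\binom{[n]}{k_1}$ and $\cG\subseteq\binom{[n]}{k_2}$ be
cross-intersecting, where $\cF$ is $t$-intersecting and contains every
$k_1$-set with at least $r$ elements in $[m]$. Generalizing a conjecture of
Frankl, Jia, Xiang, Xiao and Zhang found the largest value of $|\cF|+|\cG|$
and all pairs attaining it. We give a short proof of their theorem, including
the cases of equality. After shifting, the bound comes from a single
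injection, which replaces a set by its symmetric difference with an initial
segment of $[n]$. No generating sets or binomial estimates are needed.
\end{abstract}

\section{Introduction}

Write $[a,b]=\{a,a+1,\dots,b\}$, which is empty if $a>b$, and $[n]=[1,n]$.
The family of $k$-subsets of $[n]$ is $\binom{[n]}{k}$. A family $\cF$ is
\emph{$t$-intersecting} if any two of its members, not necessarily distinct,
have at least $t$ common elements. Families $\cF$ and $\cG$ are
\emph{cross-intersecting} if every member of $\cF$ meets every member of $\cG$.

The subject begins with the theorem of Erd\H{o}s, Ko and Rado \cite{EKR} that,
for $n\ge 2k$, a $1$-intersecting subfamily of $\binom{[n]}{k}$ has at most
$\binom{n-1}{k-1}$ members. Frankl proved the following result, in which both
kinds of intersection condition are imposed at once.

\begin{theorem}[\cite{F16}]\label{thm:frankl}
Let $k_2,t\ge1$, $k_1=k_2+t-1$ and $n\ge k_1+k_2$. If
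$\cF\subseteq\binom{[n]}{k_1}$ and $\cG\subseteq\binom{[n]}{k_2}$ are
cross-intersecting, and $\cF$ is non-empty and $t$-intersecting, then
$|\cF|+|\cG|\le 1+\binom{n}{k_2}-\binom{n-k_1}{k_2}$.
\end{theorem}

He conjectured that if moreover $\binom{[m]}{k_1}\subseteq\cF$, where
$k_1\le m<k_1+k_2$, then the sum is largest when $\cF=\binom{[m]}{k_1}$. Wu,
Feng and Li \cite{WFL} proved this by a double induction. Jia, Xiang, Xiao and
Zhang \cite{JXXZ} then replaced $\binom{[m]}{k_1}$ by the first of the two
families
\[
\cF_0=\Big\{F\in\tbinom{[n]}{k_1}:|F\cap[m]|\ge r\Big\},\qquad
\cG_0=\Big\{G\in\tbinom{[n]}{k_2}:|G\cap[m]|\ge m+1-r\Big\},
\]
and also found the extremal pairs. We give a new proof of their theorem, in the
following form.

\begin{theorem}\label{thm:main}
Let $n,k_1,k_2,m,r,t$ be positive integers with
\[
r\le \min\{m,k_1\},\qquad 2r\ge m+t,\qquad 0\le k_1-k_2<t,\qquad n>k_1+k_2 .
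\]
Let $\cF\subseteq\binom{[n]}{k_1}$ and $\cG\subseteq\binom{[n]}{k_2}$ be
cross-intersecting, where $\cF$ is $t$-intersecting and $\cF_0\subseteq\cF$.
Then
\begin{equation}\label{eq:main}
|\cF|+|\cG|\le|\cF_0|+|\cG_0|.
\end{equation}
Equality holds exactly in the following cases.
\begin{enumerate}[(a)]
\item $\cF=\cF_0$ and $\cG=\cG_0$.
\item $2(r-1)=m+t-1$, $k_1-k_2=t-1$, and for some $t$-intersecting family
$\cP\subseteq\binom{[m]}{r-1}$,
\[
\cF=\cF_0\cup\Big\{F\in\tbinom{[n]}{k_1}:F\cap[m]\in\cP\Big\},\qquad
\cG=\big\{G\in\cG_0:[m]\setminus G\notin\cP\big\}.
\]
\end{enumerate}
\end{theorem}

The hypotheses in \cite{JXXZ} imply those above, and the extremal pairs are the
same. The statement there also assumes $k_1>k_2$ and $n\ge2k_2+t$, which we do
not need. Frankl's conjecture is the case $r=k_1=k_2+t-1$, apart from the value
$n=k_1+k_2$, where it is immediate by taking complements.

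\medskip
\noindent\textbf{Proof Overview and Related Techniques.}
The proof in \cite{JXXZ} extends the generating set method of Ahlswede and
Khachatrian \cite{AK}. It symmetrizes an optimal pair one coordinate at a time,
through several exchange constructions that are compared by binomial
inequalities. We instead show directly that every set added to $\cF_0$ costs a
set of $\cG_0$. After shifting, we view $F\in\cF\setminus\cF_0$ as a lattice
walk and reflect the part before its last visit to height $k_1-k_2$. This
injects $\cF\setminus\cF_0$ into $\cG_0\setminus\cG$ and proves
\eqref{eq:main}. If $\cF\ne\cF_0$, one explicit set shows that the injection can
be onto only for the parameters in (b). For these parameters, a regular
bipartite graph determines the original, unshifted families.

The tools are known. The walk method is due to Frankl \cite{F78,F87}.
Reflections of an initial segment were used by Hurlbert and Kamat \cite{HK} and
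by Frankl \cite{F19} to prove the Hilton--Milner theorem. The closest
antecedent is \cite[Section~5]{F24}, where Frankl reflects from the smaller
uniformity to the larger in order to reprove an inequality of Frankl and
Tokushige. Lemma~\ref{lem:trace} extends a claim in \cite{WFL}, and regular
bipartite graphs are used for related problems by Kupavskii and Zakharov
\cite{KZ}. What we add is that the reflection sends $\cF\setminus\cF_0$ into
$\cG_0$, and that its image detects the cases of equality. The only results used
without proof are the basic properties of shifting.

\medskip
\noindent\textbf{Paper Organization.}
Section~\ref{sec:prelim} recalls shifting and proves two short lemmas. The
injection is constructed in Section~\ref{sec:reflect}, and
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\section{Preliminary Results}\label{sec:prelim}

From now on the parameters are as in Theorem~\ref{thm:main}. We call
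$(\cF,\cG)$ \emph{admissible} if it satisfies the hypotheses of that theorem.
Put
\[
d=k_1-k_2,\qquad s=m+1-r .
\]
Then $0\le d\le t-1$ and $s\ge1$. Also $k_2\ge r-t+1\ge s$, so
$m<r+s\le k_1+k_2<n$.

\subsection{Left-Compressed Families and Walks}

For $i<j$, the \emph{$(i,j)$-shift} of a family replaces each member $A$ having
$j\in A$ and $i\notin A$ by $(A\setminus\{j\})\cup\{i\}$, unless that set is
already a member. A family fixed by all these shifts is \emph{left-compressed}.
We use the following standard facts \cite{EKR,F87}. Shifting two families
simultaneously preserves their sizes, $t$-intersection and cross-intersection,
and finitely many shifts make both left-compressed. A left-compressed family
containing $\{a_1<\dots<a_k\}$ contains every $\{b_1<\dots<b_k\}$ with
$b_i\le a_i$ for all $i$.

Since $\cF_0$ is left-compressed, a shift of $\cF\supseteq\cF_0$ moves no member
of $\cF_0$. Hence \emph{every admissible pair can be replaced by a
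left-compressed admissible pair with the same two sizes}.

The \emph{walk} of a set $A\subseteq[n]$ is the function
\[
h_A(x)=2|A\cap[x]|-x\qquad(0\le x\le n).
\]
Its $x$-th step is $+1$ if $x\in A$ and $-1$ otherwise. For any two sets,
\begin{equation}\label{eq:sum}
h_A(x)+h_B(x)=2\,|A\cap B\cap[x]|-2\,\big|[x]\setminus(A\cup B)\big| .
\end{equation}
The next lemma is Frankl's (see \cite{F87}); we include a proof.

\begin{lemma}\label{lem:walk}
Let $\cF$ be left-compressed, let $u\ge1$, and let $B\subseteq[n]$ meet every
member of $\cF$ in at least $u$ elements. Then for each $A\in\cF$ there is an
$x$ with $h_A(x)+h_B(x)\ge2u$.
\end{lemma}

\begin{proof}
Take a counterexample $A$ with $|A\cap B|$ least, and let $y$ be the $u$-th
smallest element of $A\cap B$. By \eqref{eq:sum} at $y$, some $z<y$ lies outside
$A\cup B$. Put $A'=(A\setminus\{y\})\cup\{z\}\in\cF$. For $x\ge y$ we have
$h_{A'}(x)=h_A(x)$, and for $x<y$ we have $|A'\cap B\cap[x]|<u$. In both cases
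$h_{A'}(x)+h_B(x)<2u$. So $A'$ is a counterexample with $|A'\cap B|<|A\cap B|$,
a contradiction.
\end{proof}

\subsection{Traces on $[m]$}

The following lemma does not require compression.

\begin{lemma}\label{lem:trace}
If $(\cF,\cG)$ is admissible, then $\cG\subseteq\cG_0$, and
$|F\cap[m]|\ge s+t-1$ for all $F\in\cF$.
\end{lemma}

\begin{proof}
Let $B\in\cG$ and $u=1$, or let $B\in\cF$ and $u=t$. In either case $B$ meets
every member of $\cF_0$ in at least $u$ elements, and we must show that
$|B\cap[m]|\ge s+u-1$.

Let $C$ consist of $[n]\setminus B$ and the $u-1$ smallest elements of $B$.
Then $|C|\ge n-k_2>k_1$. The $k_1$ smallest elements of $C$ form a set meeting
$B$ in fewer than $u$ elements, so this set is not in $\cF_0$. As $k_1\ge r$, it
follows that $|C\cap[m]|\le r-1$. Thus $[m]$ contains at least $s\ge1$ elements
of $B\setminus C$, and therefore also the $u-1$ smallest elements of $B$.
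\end{proof}

\section{The Reflection Lemma}\label{sec:reflect}

\begin{lemma}\label{lem:reflect}
Let $(\cF,\cG)$ be admissible and left-compressed. There is an injection
\[
\varphi:\cF\setminus\cF_0\longrightarrow\cG_0\setminus\cG
\]
such that every set $G$ in its image has an element $x\in G$ with $h_G(x)=-d$.
\end{lemma}

\begin{proof}
Let $F\in\cF\setminus\cF_0$. By Lemma~\ref{lem:walk} with $A=B=F$ and $u=t$, the
walk $h_F$ reaches height $t>d$. It ends at $h_F(n)=2k_1-n<d$. So there is a
last point $p$ with $h_F(p)=d$, and $h_F(x)<d$ for all $x>p$. Define
$\varphi(F)$ to be the symmetric difference $G=F\mathbin{\triangle}[p]$. Then
\begin{equation}\label{eq:reflect}
h_G(x)=
\begin{cases}
-h_F(x)&\text{if }x\le p,\\
h_F(x)-2d&\text{if }x\ge p.
\end{cases}
\end{equation}
Taking $x=n$ gives $|G|=k_1-d=k_2$. Moreover, $p$ is the last point with
$h_G(p)=-d$. Hence $G$ determines $p$ and then $F$, so $\varphi$ is injective.

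By \eqref{eq:reflect}, $h_F(x)+h_G(x)\le0$ for all $x$. By Lemma~\ref{lem:walk}
with $u=1$, the set $G$ misses some member of $\cF$. Thus $G\notin\cG$.

Next, $s+t-1\le|F\cap[m]|\le r-1$ by Lemma~\ref{lem:trace} and because
$F\notin\cF_0$. By \eqref{eq:reflect},
\[
|G\cap[m]|=m-|F\cap[m]|\quad\text{or}\quad|G\cap[m]|=|F\cap[m]|-d,
\]
according as $m\le p$ or $m>p$. Both numbers are at least $s$, so $G\in\cG_0$.

Finally, $h_F$ exceeds $d$ somewhere before $p$, so it steps down from $d+1$ to
$d$ at some $x\le p$. Then $x\notin F$, whence $x\in G$ and $h_G(x)=-d$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\noindent\textbf{The bound.}
We may assume that the pair is left-compressed. Lemma~\ref{lem:reflect} gives
$|\cF\setminus\cF_0|\le|\cG_0\setminus\cG|$. Since $\cF_0\subseteq\cF$ and
$\cG\subseteq\cG_0$, this is \eqref{eq:main}.

\medskip
Now suppose that equality holds. If $\cF=\cF_0$, then $\cG=\cG_0$ by
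Lemma~\ref{lem:trace}, which is case (a). So assume that $|\cF|>|\cF_0|$, and
put $q=k_1-r+1\ge1$.

\medskip
\noindent\textbf{The parameters are those of (b).}
In this step only, replace the pair by a left-compressed one with the same
sizes. Then $\varphi$ is a bijection. Consider
\[
F^*=[r-1]\cup[m+1,\,m+q],\qquad G^*=[r,m]\cup[n-k_2+s+1,\,n].
\]
These sets are disjoint, because $m+q=k_1+s<n-k_2+s$, and $G^*\in\cG_0$. The
$r$-th smallest element of any member of $\cF\setminus\cF_0$ exceeds $m$, so
$F^*\in\cF$ by compression. Hence $G^*\in\cG_0\setminus\cG$, and by
Lemma~\ref{lem:reflect} some $x\in G^*$ has $h_{G^*}(x)=-d$.

The walk $h_{G^*}$ increases along each of the two intervals of $G^*$, and
$h_{G^*}(n)=2k_2-n<-d$. Therefore $x\in[r,m]$ and
\[
-d\le h_{G^*}(m)=m-2(r-1).
\]
On the other hand, Lemma~\ref{lem:trace} applied to $F^*$ gives $s+t-1\le r-1$,
that is, $m+t-1\le2(r-1)$. Altogether,
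\[
m+t-1\le2(r-1)\le m+d\le m+t-1 .
\]
Thus $2(r-1)=m+t-1$ and $d=t-1$.

\medskip
\noindent\textbf{The families are those of (b).}
Return to the original pair. We now have $s+t-1=r-1$, $k_2-s=q$ and
$n-m>k_1+k_2-m=2q$. Form the bipartite graph with sides
\[
\Big\{X\in\tbinom{[n]}{k_1}:|X\cap[m]|=r-1\Big\}\quad\text{and}\quad
\Big\{Y\in\tbinom{[n]}{k_2}:|Y\cap[m]|=s\Big\},
\]
in which disjoint sets are adjacent. Adjacent sets have complementary traces on
$[m]$, and every vertex has $q$ elements outside $[m]$. So the graph is regular
of degree $\binom{n-m-q}{q}>0$.

By Lemma~\ref{lem:trace}, the family $\cH=\cF\setminus\cF_0$ lies in the first
side. Its neighbourhood $N(\cH)$ lies in $\cG_0\setminus\cG$. By regularity and
the equality in \eqref{eq:main},
\[
|\cH|\le|N(\cH)|\le|\cG_0\setminus\cG|=|\cH| .
\]
Hence $N(\cH)=\cG_0\setminus\cG$, and every edge meeting $N(\cH)$ has its other
end in $\cH$.

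Let $X'$ arise from $X\in\cH$ by exchanging one element of $[m+1,n]$ for
another. Since $n-m-(q+1)\ge q$, the sets $X$ and $X'$ have a common neighbour,
and so $X'\in\cH$. Repeating such exchanges, we see that membership in $\cH$
depends only on the trace on $[m]$. With $\cP=\{X\cap[m]:X\in\cH\}$ we get
\[
\cH=\Big\{F\in\tbinom{[n]}{k_1}:F\cap[m]\in\cP\Big\},\qquad
\cG_0\setminus\cG=N(\cH)=\big\{G\in\cG_0:[m]\setminus G\in\cP\big\}.
\]
As $[m+1,n]$ contains two disjoint $q$-sets and $\cH$ is $t$-intersecting, $\cP$
is $t$-intersecting. This is case (b).

\medskip
\noindent\textbf{The listed pairs are extremal.}
The pair $(\cF_0,\cG_0)$ is admissible because $2r-m\ge t$ and $r+s>m$. In (b),
two added sets share at least $t$ elements by the choice of $\cP$. An added set
and a member of $\cF_0$ share at least $(r-1)+r-m=t$ elements. A member of
$\cG_0$ that misses an added set has trace $[m]\setminus P$ for some $P\in\cP$,
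so it has been removed. The pair is therefore admissible. Since
$k_1-(r-1)=k_2-s=q$, the numbers of added and removed sets both equal
$|\cP|\binom{n-m}{q}$, and equality holds in \eqref{eq:main}.\qed

\begin{thebibliography}{99}

\bibitem{AK}
R. Ahlswede and L. H. Khachatrian,
The complete intersection theorem for systems of finite sets,
\emph{European J. Combin.} \textbf{18} (1997), 125--136.

\bibitem{EKR}
P. Erd\H{o}s, C. Ko and R. Rado,
Intersection theorems for systems of finite sets,
\emph{Quart. J. Math. Oxford Ser.} (2) \textbf{12} (1961), 313--320.

\bibitem{F78}
P. Frankl,
The Erd\H{o}s--Ko--Rado theorem is true for $n=ckt$,
in \emph{Combinatorics (Keszthely, 1976)}, Colloq. Math. Soc. J\'anos Bolyai 18,
North-Holland, 1978, 365--375.

\bibitem{F87}
P. Frankl,
The shifting technique in extremal set theory,
in \emph{Surveys in Combinatorics 1987}, London Math. Soc. Lecture Note Ser. 123,
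Cambridge University Press, 1987, 81--110.

\bibitem{F16}
P. Frankl,
New inequalities for cross-intersecting families,
\emph{Mosc. J. Comb. Number Theory} \textbf{6} (2016), 27--32.

\bibitem{F19}
P. Frankl,
A simple proof of the Hilton--Milner theorem,
\emph{Mosc. J. Comb. Number Theory} \textbf{8} (2019), 97--101.

\bibitem{F24}
P. Frankl,
On the maximum of the sum of the sizes of non-trivial cross-intersecting families,
\emph{Combinatorica} \textbf{44} (2024), 15--35.
Section numbers refer to arXiv:2209.01826.

\bibitem{HK}
G. Hurlbert and V. Kamat,
New injective proofs of the Erd\H{o}s--Ko--Rado and Hilton--Milner theorems,
\emph{Discrete Math.} \textbf{341} (2018), 1749--1754.

\bibitem{JXXZ}
Z. Jia, Q. Xiang, J. Xiao and H. Zhang,
Beyond Frankl's conjecture: Maximum sum of sizes of cross-intersecting families
with restricted conditions, arXiv:2611.13749 (2026).

\bibitem{KZ}
A. Kupavskii and D. Zakharov,
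Regular bipartite graphs and intersecting families,
\emph{J. Combin. Theory Ser. A} \textbf{155} (2018), 180--189.

\bibitem{WFL}
Y. Wu, L. Feng and Y. Li,
Proof of Frankl's conjecture on cross-intersecting families,
\emph{J. Combin. Theory Ser. A} \textbf{216} (2025), Paper No. 106062.

\end{thebibliography}
\end{document}
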